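\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\jet}{jet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Hyperbolic moduli spaces on real curves]{Hyperbolic moduli spaces on real curves and symplectic multiplicity spaces}
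\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected Lie group with complexification $G$, and let $\Sigma$ be a compact Riemann surface of genus $g$ with an anti-holomorphic involution $\tau$ that has a fixed point. We study flat $G$-connections on $\Sigma$ which satisfy $\tau^*A=-A^\dagger$ and have poles of arbitrary order, with polar part in a coadjoint orbit $\cO$ of a group of jets. Three symplectic spaces are attached to these data:

1. The hyperbolic moduli space of such connections.

2. The multiplicity space $(T^*K^g\times\cO)/\!/K$.

3. When $\tau$ fixes the poles, a Poisson-Lie multiplicity space built from Heisenberg doubles, dressing orbits and Stokes matrices.

We construct explicit isomorphisms between them, with no regularity assumption on the orbit or on the quotient. The hypothesis that $\tau$ has a fixed point cannot be dropped.
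\end{abstract}

\maketitle

\section{Introduction}

This paper compares symplectic multiplicity spaces of a compact Lie group $K$ with moduli spaces of flat connections.

Jeffrey \cite{J} showed that the symplectic quotient of a product of three small coadjoint orbits is a moduli space of flat $K$-connections on the three-holed sphere. Alekseev and Malkin \cite{AM} removed the smallness condition by passing to complex connections with a reality condition, whose moduli space they called \emph{hyperbolic}. For simple $K$, three regular orbits and a smooth quotient, they identified it with both the ordinary and the Poisson-Lie multiplicity space.

The closest later results known to us are the following. Alekseev, Meinrenken and Woodward \cite{AMW}, building on \cite{A}, identified the ordinary and the Poisson-Lie quotients of products of \emph{compact} Hamiltonian spaces by a Moser isotopy. This covers any number of arbitrary coadjoint orbits of $K$. Boalch \cite{B1,B3} proved that the monodromy map is a global Poisson diffeomorphism for skew-Hermitian systems on the sphere with one simple pole and one generic double pole. For generic poles of any order he proved that the complex monodromy map is symplectic \cite{B2}; in general that map is not onto.

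We treat every real curve with a real point, and poles of every order. Handles and multiple poles make the Hamiltonian spaces noncompact, so the theorem of \cite{AMW} does not apply to them. We prove that the monodromy map is nevertheless a global symplectic isomorphism, with no genericity condition on the polar parts. We also show that the equivariant statement from which this follows fails on every curve without real points.

The proof rests on positivity. The holomorphic bundle underlying a connection carries a pairing which is positive definite at the real points. This forces the bundle to be polystable. The Narasimhan-Seshadri theorem then writes the connection as a flat unitary connection plus a meromorphic form. On the sphere this use of positivity is the classical vanishing lemma (see \cite{Z}), and in general the resulting factorization is a version of Donaldson's solution of the Dirichlet problem \cite{D}. The passage from orbits to Fuchsian connections goes back to Hitchin \cite{H}. We borrow smooth connections with poles and the format of the Stokes data from Boalch \cite{B2,B4}, and the evaluation of the symplectic form on polygons from \v Severa \cite{S}.

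Section \ref{mults} introduces the multiplicity spaces. Section \ref{moduli} defines the hyperbolic moduli space and gives a global and a local normal form for connections. The isomorphisms are constructed in Section \ref{isos}, which ends with the main theorem.

\section{Symplectic Multiplicity Spaces}\label{mults}

Throughout, $K\subset U(N)$ is compact and connected, $G\subset GL_N(\C)$ is its complexification, and $\alg t\subset\alg k$ is a Cartan subalgebra. We put $\theta(x)=(x^\dagger)^{-1}$ on $G$ and $\theta(X)=-X^\dagger$ on $\alg g$. We fix an invariant scalar product $\la\,,\ra$ on $\alg k$ and extend it $\C$-bilinearly. Gauge transformations act by $A^\gamma=\gamma^{-1}A\gamma+\gamma^{-1}d\gamma$. The symbols $\delta,\delta_1,\delta_2$ denote derivatives with respect to real parameters.

A \emph{real curve} is a compact connected Riemann surface $\Sigma$, of genus $g$, with an anti-holomorphic involution $\tau$. Fixed points of $\tau$ are called real. Except in subsection \ref{free} we assume that there are real points. Let $D=\sum m_p\,p$ be a nonzero $\tau$-invariant effective divisor. Near its points we fix coordinates $z=z_p$, defined on disjoint discs $|z|\le2$, with $z_p(p)=0$ and $z_{\tau p}\circ\tau=\overline{z_p}$.

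\subsection{Multiplicity spaces for groups of jets}\label{linear}

Let $K_D$ be the connected Lie group of collections $h=(h_p)$, where $h_p\in G(\C[z]/z^{m_p})$ and $h_{\tau p}=\theta h_p$; here $\theta$ treats $z$ as real. The space $\alg k_D^*$ consists of polar parts
\[
P=(P_p),\qquad P_p=\sum_{r=1}^{m_p}P_{p,r}\frac{dz}{z^r},\qquad P_{\tau p,r}=\theta P_{p,r}\in\alg g .
\]
It is paired with $\alg k_D$ by $(P,\nu)=\sum_p\Res\la P_p,\nu_p\ra$. The coadjoint action $h\cdot P$ takes the polar part of $hPh^{-1}$.

Write points of $T^*K^g\times T^*K_D$ as $(k,X,h,P)$, with $k\in K^g$ and $X\in\alg k^g$. The symplectic form is
\begin{equation}\label{omega}
\omega=d\Big(\sum_{a=1}^g\la X_a,dk_a\,k_a^{-1}\ra+(P,dh\,h^{-1})\Big).
\end{equation}
The group $K$ acts by conjugation on $k,X,P$ and by left multiplication on $h$. This action is free, and its moment map is
\begin{equation}\label{mu}
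\mu=\sum_a\big(X_a-\Ad_{k_a}^{-1}X_a\big)+\sum_pP_{p,1}.
\end{equation}
Hence $\cN=\mu^{-1}(0)/K$ is a symplectic manifold. The group $K_D$ acts on it properly by right multiplication on $h$, with moment map $J=h^{-1}\cdot P$.

\begin{definition}
The multiplicity space of a coadjoint orbit $\cO\subset\alg k_D^*$ is
\[
\cM_0(\cO)=J^{-1}(\cO)/K_D=(T^*K^g\times\cO)/\!/K .
\]
\end{definition}

This is a stratified symplectic space \cite{SL}. All our isomorphisms of such spaces will be reductions of equivariant symplectomorphisms of smooth manifolds.

At a real point the coefficients $P_{p,r}$ lie in $\alg k$, and the orbits have a simple normal form. For $Q\in z^{-1}\alg t[z^{-1}]$ let $H\subset K$ be the centralizer of $Q$. For $\Lambda\in\alg h$ put $P_\Lambda=dQ+\Lambda\,dz/z$.

\begin{lemma}\label{formal}
\
\begin{enumerate}
\item Every polar part with coefficients in $\alg k$ lies in the orbit of $P_\Lambda$, for some $Q$ and some $\Lambda\in\alg t$.
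\item Let $A\in dQ+z^{-1}\alg k[[z]]dz$, and let $\Lambda$ be the $\alg h$-component of its residue. Then $A=P_\Lambda^{\hat F}$ for some $\hat F\in\exp(z\alg k[[z]])$.
\item Let $\Lambda,\Lambda'$ be any matrices with imaginary eigenvalues which commute with $Q$, and let $\hat F\in GL_N(\C[[z]])$. If $P_\Lambda^{\hat F}-P_{\Lambda'}$ has no pole, then $\hat F(0)$ commutes with $Q$ and $\Lambda\hat F(0)=\hat F(0)\Lambda'$. If $P_\Lambda^{\hat F}=P_{\Lambda'}$ and $\hat F(0)=1$, then $\hat F=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ is the leading coefficient, then $\alg k=\ker\ad X\oplus[X,\alg k]$. So successive conjugations by jets $\exp(z^jZ)$ move the other coefficients into $\ker\ad X$. By induction on the order of the pole, applied in the centralizer of $X$, all coefficients can be made to commute. They are then conjugate into $\alg t$.

(2) Suppose that the component $R$ of $A$ in $\alg h^\perp$ is $O(z^j)$, $j\ge-1$. On each root space in $\alg h^\perp\otimes\C$, the operator $\ad dQ$ is a scalar with a pole of order at least two. So $[dQ,Z]=-R$ has a unique solution $Z\in z^{j+2}\alg h^\perp[[z]]$, and $A^{\exp Z}=A-R+O(z^{j+1})$. Iterating, we bring $A$ into $P_\Lambda+\alg h[[z]]dz$. The regular terms are then removed in turn by transformations $\exp(z^jZ)$, $Z\in\alg h$, because $j+\ad\Lambda$ is invertible for $j\ge1$.

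(3) Split $d\hat F+P_\Lambda\hat F-\hat FP_{\Lambda'}$ into blocks according to the distinct eigenvalues $q_a$ of $Q$. If $a\ne b$ and $\hat F_{ab}$ vanishes to order exactly $r$, then $(dq_a-dq_b)\hat F_{ab}$ has order at most $r-2$, while the other terms of this block have order at least $r-1$. Hence $\hat F_{ab}(0)=0$ in the first case and $\hat F_{ab}=0$ in the second. In a diagonal block the coefficient of $z^{j-1}dz$ is $jF_j+\Lambda F_j-F_j\Lambda'$, where $\hat F=\sum F_jz^j$. Both claims follow.
\end{proof}

Suppose now that all points $p_0,\dots,p_n$ of $D$ are real. Then $\cO$ passes through a point $P^0=(dQ_j+\Lambda_j^0dz/z)_j$. Adding to $D$ a simple real point with the orbit $\{0\}$ changes neither $\cM_0(\cO)$ nor the moduli space defined below. So we may and do assume that $Q_0=0$.

Let $B\subset K_D$ consist of the jets whose value at every $p_j$ is $1$. It acts freely and properly on $\cN$, and its moment map is $J$ with the residues deleted. Let $\cN(Q)$ be the reduction of $\cN$ by $B$ at $dQ$. This is a symplectic manifold. The group $H=\prod H_j$ acts on it, and the moment map $\Lambda$ is the $\alg h$-component of the residue of $J$.

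\begin{lemma}\label{stages}
The reduction of $\cN(Q)$ by $H$ at $\Lambda^0$ is $\cM_0(\cO)$.
\end{lemma}

\begin{proof}
Reduce $T^*K_D$ by $B$ at $dQ$ and then by $H$ at $\Lambda^0$; both actions are free. By Lemma \ref{formal}(2) every point of the result has a representative with $J=P^0$. By Lemma \ref{formal}(3) the stabilizer of $P^0$ in $K_D$ lies in $H_{\Lambda^0}B$. So the result is the quotient of $J^{-1}(P^0)$ by this stabilizer, which is $\cO$ with its symplectic form. It remains to multiply by $T^*K^g$ and to note that the reductions by $K$ and by $H$ commute \cite[Section 4]{SL}.
\end{proof}

\subsection{Multiplicity spaces of Poisson-Lie type}\label{PL}

Choose positive roots, with unipotent group $N_+$, and a skew-symmetric operator $u$ on $\alg t$. The dual group of the corresponding Poisson-Lie structure \cite{LS} on $K$ is
\[
K^*=\{\exp(iX+uX):X\in\alg t\}\,N_+ .
\]
It is contractible, and multiplication gives diffeomorphisms $K\times K^*\to G$ and $K^*\times K\to G$. The Lie algebras of $K$ and $K^*$ are isotropic for the form $-\frac1\pi\im\la\,,\ra$, which puts them in duality. Other values of the parameter $t$ of \cite{AM} are obtained by rescaling orbits and forms.

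For $G$-valued functions we define two-forms by
\begin{gather*}
(f|f')(\delta_1,\delta_2)=\frac1{2\pi}\im\Big(\la f^{-1}\delta_1f,\delta_2f'f'^{-1}\ra-\la f^{-1}\delta_2f,\delta_1f'f'^{-1}\ra\Big),\\
\Omega[f_1,\dots,f_r]=\sum_{i=2}^r(f_1\cdots f_{i-1}|f_i).
\end{gather*}
Below, $x,y$ always lie in $K$ and $l,l'$ in $K^*$.

\begin{definition}
The doubles $\cD^\pm\cong K\times K^*$ and their two-forms are
\begin{equation}\label{double}
\begin{aligned}
\cD^+&=\{(x,y,l,l'):\ l=x\,l'^{-1}y\},&\Omega&=\Omega[x,l'^{-1},y],\\
\cD^-&=\{(x,y,l,l'):\ l=x\,\theta(l')\,y\},&\Omega&=\Omega[x,\theta(l'),y].
\end{aligned}
\end{equation}
\end{definition}

On $\cD^+$ one has $\Omega=(x|l'^{-1})-(l|y^{-1})$. This is the Heisenberg double as presented in \cite[Section 3]{S}. The variant $\cD^-$ is needed when $\Sigma/\tau$ is not orientable.

Now fix $Q\in z^{-1}\alg t[z^{-1}]$. For a direction $d$, let $\alg u_d$ be the sum of the root spaces $\alg g_\alpha$ such that $\alpha(Q)\neq0$ and the leading term of $\alpha(Q)$ is positive on the ray $\arg z=d$. It is a nilpotent subalgebra, isotropic for $\la\,,\ra$, orthogonal to $\alg h$ and normalized by $H$. A direction is \emph{singular} if $\alg u_d\ne0$. The coefficients of $\alpha(Q)$ are imaginary. Therefore $\theta\alg u_d=\alg u_{-d}$, and $0$ and $\pi$ are not singular. Let $d_1>\dots>d_s$ be the singular directions in $(0,\pi)$.

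\begin{definition}
The space $\cC(Q)\cong K\times\alg h\times\prod\alg u_{d_i}$ consists of the solutions of
\begin{equation}\label{pole}
l=x\,e^{Y_1}\cdots e^{Y_s}e^{-\pi i\Lambda}\,y,\qquad\Lambda\in\alg h,\quad Y_i\in\alg u_{d_i}.
\end{equation}
Its two-form is $\Omega=\Omega[x,e^{Y_1},\dots,e^{Y_s},e^{-\pi i\Lambda},y]+\varpi$, where
\[
\varpi(\delta_1,\delta_2)=\frac1{2\pi}\im\int_0^1\big(\la w_1,\partial_tw_2\ra-\la w_2,\partial_tw_1\ra\big)dt
\]
and $w_j=\delta_j(e^{-\pi it\Lambda})e^{\pi it\Lambda}$. An element $c\in H$ acts by
\[
(x,\Lambda,Y_i,y)\mapsto(xc,\ c^{-1}\Lambda c,\ c^{-1}Y_ic,\ c^{-1}y).
\]
\end{definition}

\begin{remark}
For $Q=0$ the map $l$ identifies $\{\Lambda=\Lambda^0\}/H_{\Lambda^0}$ with the dressing orbit on which $ll^\dagger$ is conjugate to $e^{-2\pi i\Lambda^0}$. On this level write $\delta l\,l^{-1}=v+w$ with $v=\delta x\,x^{-1}$. Each of $v$, $w$, $v+w$ ranges over an isotropic subspace, and so
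\[
\Omega(\delta_1,\delta_2)=\tfrac1{2\pi}\im\big(\la v_1,w_2\ra-\la v_2,w_1\ra\big)=-\tfrac1\pi\im\la\delta_1l\,l^{-1},v_2\ra .
\]
This is Lu's moment map condition \cite{Lu}, which characterizes the symplectic form of the dressing orbit.
\end{remark}

Take the product of $\cC(Q_0),\dots,\cC(Q_n)$ and of $g$ doubles, and let $\Omega$ be the sum of their forms. Enumerate all the maps $l,l'$ as $l_0,\dots,l_{n+2g}$, with $l_0$ belonging to $\cC(Q_0)$. The enumeration and the signs of the doubles will be read off from the curve in subsection \ref{chi}. Put $\mm=l_0\cdots l_{n+2g}$.

The diagonal dressing action of $c_0\in K$ is defined as follows. Determine $c_1,c_2,\ldots\in K$ successively by the condition $c_il_ic_{i+1}^{-1}\in K^*$, and replace $l_i$ by this element. Keep all $\Lambda$ and $Y$. In a factor with $l=l_i$ and, for a double, $l'=l_j$, replace $(x,y)$ by
\[
(c_ix,\ yc_{i+1}^{-1}),\qquad(c_ixc_{j+1}^{-1},\ c_jyc_{i+1}^{-1}),\qquad(c_ixc_j^{-1},\ c_{j+1}yc_{i+1}^{-1})
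\]
for $\cC$, $\cD^+$, $\cD^-$ respectively.

Put $\cN_\PL(Q)=\mm^{-1}(1)/K$. Since $Q_0=0$, the pair $(x,l_0)$ identifies $\cC(Q_0)$ with $K\times K^*$. So $\mm^{-1}(1)$ is a manifold, $K$ acts freely on it, and $\cN_\PL(Q)$ is a manifold. Theorem \ref{thchi} will show that $\Omega$ descends to a symplectic form on $\cN_\PL(Q)$ and that $\Lambda$ is a moment map for $H$.

\begin{definition}
The Poisson-Lie multiplicity space $\cM_\PL(\cO)$ is the reduction of $\cN_\PL(Q)$ by $H$ at $\Lambda^0$.
\end{definition}

For $g=0$ and simple poles it is the usual Poisson quotient of a product of dressing orbits.

\section{The moduli space of flat connections on a real curve}\label{moduli}

\subsection{Atiyah-Bott form}

Let $\sigma=\theta\circ\tau^*$ act on $G$-valued functions and on $\alg g$-valued forms. It preserves the type of a form. Let $\cG$ be the group of smooth $\sigma$-invariant maps $\Sigma\to G$. Let $\cA$ be the set of $\sigma$-invariant $\alg g$-valued one-forms $A$ on $\Sigma\setminus D$ such that $dA+A\wedge A=0$ and such that $A^{0,1}$ and $z^{m_p}A^{1,0}$ extend smoothly over each $p\in D$. A family in $\cA$ is called smooth if these forms are jointly smooth in the point and the parameters.

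For a function $\varphi$ smooth at $p$ put
\[
\jet\varphi=\sum_{r<m_p}\partial_z^r\varphi(p)\,z^r/r!\ \in\C[z]/z^{m_p}.
\]
This is a homomorphism of algebras, so it induces a homomorphism $\jet:\cG\to K_D$. The latter is onto and has smooth local sections, as one sees by cutting off exponentials. Denote its kernel by $\cG_D$. The polar part of $A$ is $P(A)=(z^{-m_p}\jet(z^{m_p}A^{1,0}))_p\in\alg k_D^*$. It satisfies $P(A^\gamma)=(\jet\gamma)^{-1}\cdot P(A)$.

\begin{definition}
The framed moduli space and the hyperbolic moduli space are
\[
\cN^\sigma=\cA/\cG_D,\qquad\cM^\sigma(\cO)=\{A\in\cA:P(A)\in\cO\}/\cG .
\]
\end{definition}

The Atiyah-Bott form on a smooth family is
\begin{equation}\label{AB}
\omega^\sigma(\delta_1,\delta_2)=\frac1{2\pi i}\lim_{\varepsilon\to0}\int_{\Sigma_\varepsilon}\la\delta_1A\wedge\delta_2A\ra ,
\end{equation}
where $\Sigma_\varepsilon$ is the complement of the discs $|z|<\varepsilon$. Theorem \ref{thxi} will show that the limit exists and makes $\cN^\sigma$ a Hamiltonian $K_D$-manifold, whose reduction at $\cO$ is $\cM^\sigma(\cO)$.

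\subsection{Factorization theorem}\label{fact}

The surface $\Sigma/\tau$ is connected, has nonempty boundary and has Euler characteristic $1-g$. Cut it into a disc along $g$ disjoint arcs. We choose them away from the coordinate discs and so that their preimages are smooth circles $C_1,\dots,C_g$. Each $C_a$ contains two real points, and $\tau$ reverses its orientation and preserves its sides.

Cutting $\Sigma$ along these circles gives a sphere with $2g$ holes, $\Sigma_0=\Delta\cup\tau\Delta$. Here $\Delta$ is a lift of the disc, glued to $\tau\Delta$ along the real locus. Denote the two copies of $C_a$ by $C_a^\pm$, and mark boundary values on them by $\pm$. Orient $C_a^+$ as a part of $\partial\Sigma_0$. Fix a real point $q_0$ off the cuts.

\begin{definition}
Let $k\in K^g$. A \emph{twisted map} with multipliers $k$ is a smooth $\sigma$-invariant map $f:\Sigma_0\to G$ such that $f^+=k_af^-$ on $C_a$ and $f^{-1}df$ is smooth on $\Sigma$. A \emph{twisted form} is a $\sigma$-invariant meromorphic $\alg g$-valued one-form $\Phi$ on $\Sigma_0$, with poles bounded by $D$, such that $\Phi^+=\Ad_{k_a}\Phi^-$ on $C_a$.
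\end{definition}

\begin{theorem}\label{thfact}
Every smooth $\sigma$-invariant $\alg g$-valued $(0,1)$-form $\alpha$ on $\Sigma$ equals $f^{-1}\bar\partial f$ for a twisted map $f$. This map is unique up to left multiplication by a constant in $K$. If $\alpha$ depends smoothly on parameters, so does the solution with $f(q_0)=1$.
\end{theorem}

\begin{proof}
We use the theorem of Narasimhan and Seshadri \cite{NS}: a direct sum of stable bundles of degree zero has a Hermitian metric whose Chern connection is flat. Recall also that a holomorphic section $e$ of a flat unitary bundle on $\Sigma$ is parallel, since the Laplacian of $|e|^2$ is a nonzero multiple of $|\nabla e|^2$. Applied to the identity map, this shows that a holomorphic bundle has at most one flat Chern connection.

\emph{Polystability.} Let $V=\Sigma\times\C^N$ with the operator $\bar\partial+\alpha$. Since $\sigma\alpha=\alpha$, the function $q\mapsto e'(\tau q)^\dagger e(q)$ is holomorphic for local holomorphic sections $e,e'$. For each holomorphic subbundle $V'$ we thus obtain a holomorphic map
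\[
b:V\longrightarrow(\overline{\tau^*V'})^* .
\]
Its target has degree $-\deg V'$. At a real point the pairing is positive definite, so $b|_{V'}$ is invertible there. Hence $\det(b|_{V'})$ is a nonzero section of a line bundle of degree $-2\deg V'$. It follows that $\deg V'\le0$. If $\deg V'=0$, this section has no zeros and $V=V'\oplus\ker b$. So $V$ is a direct sum of stable bundles of degree zero.

\emph{Existence.} Let $d+A_0$ be the flat Chern connection of $V$, and let $\rho$ be the matrix of a parallel metric. The flat connection $\sigma A_0$ has the same $(0,1)$-part and preserves the metric $\sigma\rho=\tau^*\rho^{-1}$. Therefore $\sigma A_0=A_0$. The geometric mean $\rho(\rho^{-1}\sigma\rho)^{1/2}$ is parallel and $\sigma$-invariant. Replacing $\rho$ by it, we get $\rho=1$ at all real points.

Being reductive, $G$ is the stabilizer of a vector in some representation of $GL_N(\C)$. That vector is a holomorphic section of the associated bundle, so it is parallel. Thus $A_0$ takes values in $\alg g$.

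Solve $f^{-1}df=A_0$ on $\Delta$ with $f(q_0)=1$. Then $f^\dagger f=\rho$, so $f$ takes values in $K$ on the real locus. Hence $f$ and $\sigma f$ fit together to a solution on $\Sigma_0$. The jump $f^+(f^-)^{-1}$ is constant on $C_a$. It lies in $K$ because $C_a$ has a real point.

\emph{Uniqueness.} For any solution $f$, the form $f^{-1}df$ is a flat Chern connection of $V$, for the metric $f^\dagger f$. So it equals $A_0$, and $f$ is determined by $f(q_0)\in K$.

\emph{Parameters.} We have $\rho=e^{2i\varphi}$, where $\varphi:\Sigma\to\alg k$ is odd, that is, $\tau^*\varphi=-\varphi$. By uniqueness, $\varphi$ is the only odd function for which the $\alg k$-connection with $(0,1)$-part $\alpha^{\exp(-i\varphi)}$ is flat. For any odd $\varphi$ this connection is $\tau$-invariant. So its curvature, divided by the area form of a $\tau$-invariant conformal metric, is an odd function.

After a fixed gauge transformation we may assume that $\varphi=0$ at a given value of the parameters. There the linearization of the equation is $\pm d_{A_0}^*d_{A_0}$. An odd parallel section vanishes at $q_0$, hence everywhere. So this self-adjoint elliptic operator is an isomorphism from odd $C^{r+2,1/2}$ functions to odd $C^{r,1/2}$ functions, for every $r$. By the implicit function theorem $\varphi$ depends smoothly on the parameters. The same follows for $A_0$ and $f$.
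\end{proof}

The periods of a twisted form are
\begin{equation}\label{period}
X_a=-\frac1{2\pi i}\oint_{C_a^+}\Phi .
\end{equation}
They lie in $\alg k$, because $\tau$ reverses $C_a^+$.

\begin{lemma}\label{forms}
For every $k\in K^g$, the map $\Phi\mapsto(X,P(\Phi))$ is a bijection from twisted forms onto the solutions of $\mu(k,X,P)=0$. The form $\Phi$ depends smoothly on $(k,X,P)$.
\end{lemma}

\begin{proof}
The equation $\mu=0$ is the residue theorem on $\Sigma_0$.

Suppose that $X=0$ and $P=0$. Since $\Sigma_0$ is planar, $\Phi=d\varphi$ with $\varphi$ holomorphic and $\varphi(q_0)=0$. Then $\sigma\varphi=\varphi$. The difference $\varphi^+-\Ad_{k_a}\varphi^-$ is constant on $C_a$, and evaluation at a real point shows that it lies in $\alg k$. So $\varphi-\theta\varphi$ is a harmonic section of the flat unitary bundle $\alg g_k$ on $\Sigma$ defined by the multipliers. It is therefore parallel, and it vanishes at $q_0$. Thus $\varphi$ is holomorphic and $\alg k$-valued, and $\Phi=0$.

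Holomorphic sections of $\alg g_k\cong\alg g_k^*$ are parallel, so no nonzero one vanishes on $D$. By Riemann-Roch, the $\alg g_k$-valued meromorphic forms with poles bounded by $D$ form a space of complex dimension $(g-1+\deg D)\dim K$. Since $\sigma$ is antilinear, this is also the real dimension of the space of twisted forms. The solutions of $\mu=0$ form a space of the same dimension, which proves bijectivity. As the dimension does not depend on $k$, both spaces form smooth vector bundles over $K^g$, and our map is an isomorphism of these bundles.
\end{proof}

\subsection{Stokes data at a real pole}\label{stokes}

We recall the classical description of an irregular singular point \cite{LR,MR}. In the statement, singular directions and the algebras $\alg u_d$ are those of $\alg{gl}_N$.

\begin{theorem}\label{thstokes}
Let $Q$ be a diagonal matrix with entries in $z^{-1}\C[z^{-1}]$, let $\Lambda$ commute with $Q$, and put $E=e^Qz^\Lambda$. Let $\Phi$ be a meromorphic germ such that $\Phi=P_\Lambda^{\hat F}$ with $\hat F\in GL_N(\C[[z]])$. On the slightly enlarged sectors between consecutive singular directions there is exactly one collection of invertible holomorphic matrices $F_i$ such that:
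\begin{enumerate}
\item $\Phi=P_\Lambda^{F_i}$, and $F_i$ is asymptotic to $\hat F$;
\item near the ray $d$ between two sectors, $EF_{i-1}F_i^{-1}E^{-1}$ is a constant element of $\exp\alg u_d$.
\end{enumerate}
The $F_i$ are the multisums of $\hat F$. If there are no singular directions, $\hat F$ converges.
\end{theorem}

Multisummation is a homomorphism of algebras. So if $\hat F$ satisfies the polynomial equations of $G$, the $F_i$ take values in $G$. If moreover $Q$ and $\Lambda$ are $\alg g$-valued, the logarithms of the constants in (2) lie in $\alg g$, and only the singular directions of $\alg g$ matter.

We use this to give a model for connections near a real pole. Let $Q,\Lambda,Y_i$ be as in \eqref{pole}. Choose disjoint closed intervals $I_i\subset(0,\pi)$ around the $d_i$, so short that $\Ad(e^{-Q})$ decays exponentially on $\alg u_{d_i}$ as $z\to0$ with $\arg z\in I_i$. Choose one more interval $I_{s+1}\subset(0,\pi)$ below all of them. Let $\beta_i$ be a smooth function of $\arg z$ which rises from $0$ to $1$ inside $I_i$ as $\arg z$ decreases. Let $\beta(|z|)$ equal $1$ near $0$ and vanish near $1$. On the half-disc $W=\{|z|\le1,\ \im z\ge0\}$ put
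\begin{gather*}
\lambda=\beta\log(-z)-\pi i(1-\beta)\beta_{s+1},\qquad E=\exp(\lambda\Lambda+\beta Q),\\
\psi_{\Lambda,Y}=e^{\beta_1Y_1}\cdots e^{\beta_sY_s}E,
\end{gather*}
where $\log(-z)$ is real for $z<0$. The model connection is
\begin{equation}\label{model}
A(\Lambda,Y)=\psi_{\Lambda,Y}^{-1}d\psi_{\Lambda,Y}=d(\lambda\Lambda+\beta Q)+\sum_{i=1}^sE^{-1}Y_iE\,d\beta_i .
\end{equation}
It extends by $\sigma$ to a flat connection on the punctured unit disc. The difference $A(\Lambda,Y)-P_\Lambda$ is smooth and vanishes to infinite order at $0$. The holonomy along the semicircle from $-1$ to $1$ is $e^{Y_1}\cdots e^{Y_s}e^{-\pi i\Lambda}$. Here and below the holonomy of $\psi^{-1}d\psi$ from $q$ to $q'$ means $\psi(q)^{-1}\psi(q')$.

\begin{lemma}\label{local}
Let the polar part of $A\in\cA$ at a real point lie in $dQ+\alg k\,dz/z$.
\begin{enumerate}
\item On the unit disc, $A=A(\Lambda,Y)^\gamma$ for some $\Lambda$, $Y$ and a smooth $\sigma$-invariant $\gamma$ with $\gamma(0)=1$.
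\item The triple $(\Lambda,Y,\gamma)$ is unique.
\item If $\delta A(\Lambda,Y)=dv+[A(\Lambda,Y),v]$ with $v$ smooth and $v(0)=0$, then $\delta\Lambda$, $\delta Y$ and $v$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{thfact} to $A^{0,1}$, and normalize $f$ to be $1$ at the pole. Then $A=\Phi^f$ with $\Phi$ meromorphic. By Lemma \ref{formal}(2), applied after a formal transformation with jet $\jet f$, we have $\Phi=P_\Lambda^{\hat F}$ with $\hat F\in\exp(z\alg k[[z]])$.

Let $F_0,\dots,F_s$ be the sums of $\hat F$ on the sectors meeting $W$, in clockwise order. The uniqueness in Theorem \ref{thstokes} shows that $F_0$ and $F_s$ are $\sigma$-invariant. Near $0$ we have $EF_{i-1}=e^{Y_i}EF_i$ with $Y_i\in\alg u_{d_i}$. So $\psi=e^{Y_1}\cdots e^{Y_i}EF_i$ does not depend on $i$, and $\Phi=\psi^{-1}d\psi$.

The map $\gamma_0=\psi_{\Lambda,Y}^{-1}\psi$ equals $E^{-1}e^{(1-\beta_i)Y_i}EF_i$ over $I_i$, and it equals one of the $F_i$ elsewhere. So it extends by $\sigma$, and it is asymptotic to $\hat F$ with all derivatives. Hence it is smooth at $0$. Take $\gamma=\gamma_0f$, and continue it to the unit disc by parallel transport.

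(2) Suppose that $A(\Lambda,Y)^\gamma=A(\Lambda',Y')$ and $\gamma(0)=1$. The Taylor series of $\gamma$ is then independent of $\bar z$ and takes $P_\Lambda$ to $P_{\Lambda'}$. By Lemma \ref{formal}(3) it equals $1$, and $\Lambda=\Lambda'$.

Choose a smooth invertible germ $f$ with $f^{-1}\bar\partial f=A(\Lambda,Y)^{0,1}$. Its Taylor series $\hat f$ is also independent of $\bar z$, and $A(\Lambda,Y)=\Phi^f$ with $\Phi$ meromorphic. Put
\[
T_i=(e^{Y_1}\cdots e^{Y_i}E)^{-1}\psi_{\Lambda,Y}
\]
on the $i$-th sector. Define $T_i'$ in the same way from $Y'$, and proceed likewise in the lower half-disc. These maps are asymptotic to $1$ and equal $1$ near the real axis. The collections $T_if^{-1}$ and $T_i'\gamma^{-1}f^{-1}$ both satisfy the conditions of Theorem \ref{thstokes} for $\Phi$ and $\hat f^{-1}$. So they coincide, which gives $Y=Y'$ and $\gamma=1$.

(3) The proof of (2) applies to matrices of any size, provided that $\Lambda$ and $\Lambda'$ have imaginary eigenvalues. Apply it to matrices over $\C[\epsilon]/\epsilon^2$, viewed as complex matrices of size $2N$, with $\Lambda'=\Lambda+\epsilon\,\delta\Lambda$, $Y'=Y+\epsilon\,\delta Y$ and $\gamma=1+\epsilon v$.
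\end{proof}

\section{Equivalence of the moduli space and the multiplicity spaces}\label{isos}

\subsection{The map from the multiplicity space to the moduli space}\label{xi}

Let $(k,X,h,P)\in\mu^{-1}(0)$, and let $\Phi$ be the twisted form given by Lemma \ref{forms}. Choose a twisted map $f$ with multipliers $k$ and $\jet f=h$. To construct one, take a map which is $1$ outside collars of the circles $C_a^+$ and follows a path in $K$ from $1$ to $k_a$ across each collar. Then multiply it on the right by an element of $\cG$ with jet $h$. Locally this can be done smoothly in $(k,h)$. We define
\begin{equation}\label{defxi}
\xi(k,X,h,P)=\big[\,f^{-1}\Phi f+f^{-1}df\,\big]\in\cN^\sigma .
\end{equation}

\begin{theorem}\label{thxi}
The map $\xi:\cN\to\cN^\sigma$ is an isomorphism of Hamiltonian $K_D$-manifolds. More precisely, it is an equivariant bijection, it identifies $J$ with $P(A)$, and it lifts locally to smooth families in $\cA$. For every smooth family in $\cA$, the induced map to $\cN$ is smooth and pulls $\omega$ back to $\omega^\sigma$.
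\end{theorem}

\begin{proof}
Two choices of $f$ differ by right multiplication by an element of $\cG_D$. An element $c\in K$ replaces $(f,\Phi)$ by $(cf,\Ad_c\Phi)$, which leaves $\Phi^f$ unchanged. So $\xi$ is well defined on $\cN$. It is equivariant, and $P(\Phi^f)=h^{-1}\cdot P$.

Conversely, let $A\in\cA$ and apply Theorem \ref{thfact} to $A^{0,1}$. The connection $\Phi=A^{f^{-1}}$ is flat and of type $(1,0)$, and $z^{m_p}\Phi$ is smooth. So $\Phi$ is a twisted form. The pair $(f,\Phi)$ with $A=\Phi^f$ is unique up to $K$ and can be chosen smoothly in families. This gives a smooth inverse of $\xi$.

It remains to compute \eqref{AB}. Put $v_i=\delta_if\,f^{-1}$ and
\[
a_i=\Ad_f\delta_iA=\delta_i\Phi+dv_i+[\Phi,v_i].
\]
Away from $D$, the forms $a_i$ and $\delta_i\Phi$ are closed for the connection $\Phi$. Also $\la\delta_1\Phi\wedge\delta_2\Phi\ra=0$, because both factors have type $(1,0)$. Therefore
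\begin{equation}\label{eta}
\la\delta_1A\wedge\delta_2A\ra=d\eta,\qquad\eta=\la v_1,a_2\ra-\la\delta_1\Phi,v_2\ra .
\end{equation}
By Stokes' theorem on $\Sigma_0$, only the poles and the cuts contribute to \eqref{AB}.

\emph{Poles.} For a smooth function $\varphi$, Taylor's formula gives
\[
\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|z|=\varepsilon}\varphi\,\frac{dz}{z^{m_p}}=\Res\Big(\jet\varphi\,\frac{dz}{z^{m_p}}\Big).
\]
Put $\nu_i=\jet v_i=\delta_ih\,h^{-1}$. The polar part of $a_2$ is that of $\delta_2P+[P,\nu_2]$. The small circles are traversed clockwise, so they contribute
\[
(\delta_1P,\nu_2)-(\delta_2P,\nu_1)+(P,[\nu_1,\nu_2]).
\]
This is the value of $d(P,dh\,h^{-1})$ on $\delta_1,\delta_2$.

\emph{Cuts.} Fix a cut, omit its index and put $\kappa_i=\delta_ik\,k^{-1}$. Then
\[
\Ad_kv_i^-=v_i^+-\kappa_i,\quad\Ad_ka_i^-=a_i^+,\quad\Ad_k\delta_i\Phi^-=\delta_i\Phi^+-[\kappa_i,\Phi^+].
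\]
Substitution in \eqref{eta} gives
\begin{align*}
\eta^+-\eta^-&=\la\kappa_1,a_2^+\ra-\la\delta_1\Phi^+,\kappa_2\ra-\la[\kappa_1,\Phi^+],v_2^+-\kappa_2\ra\\
&=\la\delta_2\Phi^+,\kappa_1\ra-\la\delta_1\Phi^+,\kappa_2\ra-\la\Phi^+,[\kappa_1,\kappa_2]\ra+d\la\kappa_1,v_2^+\ra .
\end{align*}
By \eqref{period}, the cut contributes
\[
\la\delta_1X,\kappa_2\ra-\la\delta_2X,\kappa_1\ra+\la X,[\kappa_1,\kappa_2]\ra .
\]
This is the value of $d\la X,dk\,k^{-1}\ra$. The sum of all contributions is \eqref{omega}.
\end{proof}

We shall also need the following infinitesimal statement.

\begin{lemma}\label{kernel}
Suppose that a variation $\delta A$ in a smooth family maps to a vector tangent to a $B$-orbit in $\cN$. Then $\delta A=dv+[A,v]$ for a smooth $\sigma$-invariant $v:\Sigma\to\alg g$ which vanishes at the points of $D$.
\end{lemma}

\begin{proof}
After multiplying $f$ by a parameter-dependent element of $K$, we have $\delta k=\delta X=\delta P=0$ and $h^{-1}\delta h\in\alg b$. Then $\delta\Phi=0$ by Lemma \ref{forms}, and $v=f^{-1}\delta f$ has no jumps. It has the required properties.
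\end{proof}

\subsection{The map from the moduli space to the Poisson-Lie multiplicity space}\label{chi}

In this subsection all poles are real. We choose the signs of the coordinates so that the upper half-discs lie in $\Delta$. By Theorem \ref{thxi}, the map $\xi$ identifies $\cN(Q)$ with a symplectic manifold $\cN^\sigma(Q)$. Its points are the connections whose polar parts lie in $dQ_j+\alg k\,dz/z$, taken up to gauge transformations with $\gamma(p_j)=1$ for all $j$.

Remove from $\Delta$ the discs $|z|<2$ and thin $\tau$-invariant annuli around the cuts. What remains is a polygon $\Pi$. Its sides are alternately real arcs and arcs $\Gamma_0,\dots,\Gamma_{n+2g}$. We orient and number the latter along $\partial\Pi$, starting at $p_0$. We attach rectangles to $\Pi$, each with two real sides.

At $p_j$ take the upper half of the annulus $1\le|z|\le2$. It joins an arc $\Gamma_i$ to the half-disc $W_j$. We let $l_i$ be the map $l$ of $\cC(Q_j)$.

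The annulus around a cut is bordered by two arcs $\Gamma_i,\Gamma_{i'}$, $i<i'$, and the real locus divides it into two rectangles. Take the one adjacent to $\Gamma_i$. Its opposite side, with the boundary orientation, is either $\Gamma_{i'}^{-1}$ or $\tau\Gamma_{i'}$. We assign to the cut the double $\cD^+$ in the first case and $\cD^-$ in the second, with $l=l_i$ and $l'=l_{i'}$.

This fixes the choices left open in subsection \ref{PL}. The polygon $\Pi$, the rectangles and the half-discs form a fundamental domain for $\tau$.

Let $A$ represent a point of $\cN^\sigma(Q)$. By Lemma \ref{local} there is a unique trivialization over each unit disc which is the given one at $p_j$ and in which $A$ is a model $A(\Lambda_j,Y_j)$. Holonomies along real arcs lie in $K$. Going around $\Pi$, change the frames at its vertices by elements of $K$, so that the holonomy $l_i$ along $\Gamma_i$ lies in $K^*$ and the holonomies along the real sides are trivial. For the last real side this is automatic, by flatness and because $K\cap K^*=\{1\}$. Let $x,y$ be the holonomies along the real sides of a rectangle.

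Flatness on the rectangles gives \eqref{double} and \eqref{pole}, and flatness on $\Pi$ gives $\mm=1$. The only freedom is the frame at the first vertex, and changing it is the diagonal dressing action. We have thus defined a map
\[
\chi:\cN^\sigma(Q)\longrightarrow\cN_\PL(Q).
\]
It is $H$-equivariant and preserves $\Lambda$.

\begin{theorem}\label{thchi}
The form $\Omega$ descends to $\cN_\PL(Q)$, and $\chi$ is a symplectomorphism.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Suppose that two connections yield the same data. Then they are identified over the unit discs and at the vertices of $\Pi$, compatibly with the holonomies along all sides. By symmetry the same holds for the mirror images of the sides. All the polygons are simply connected, so parallel transport extends the identification to a unique gauge transformation. By uniqueness it is $\sigma$-invariant.

\emph{Surjectivity.} Given $b\in\mm^{-1}(1)$, we construct a connection $A_b$ with these data. On $W_j$ take the model \eqref{model}. On the real sides of $\Pi$ take constant paths. On $\Gamma_i$ choose a path from $1$ to $l_i$ in $K^*$. On the real sides of each rectangle choose paths from $1$ to $x$ and to $y$ in $K$. All paths are taken stationary near their ends.

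The boundary of $\Pi$ now defines a loop in $K^*$, which extends to a map $\psi:\Pi\to K^*$. The boundary of a rectangle defines a loop in $G$. Since $\pi_1(K)=\pi_1(G)$, we can choose the path to $x$ so that this loop extends to a map $\psi$ of the rectangle. We take the extensions to be constant in the normal direction near the sides, using $\tau$-invariant collars. The forms $\psi^{-1}d\psi$ and their images under $\sigma$ then glue to $A_b\in\cA$. Locally in $b$, all choices can be made smoothly. Hence $\chi$ is bijective and $\chi^{-1}$ is smooth.

\emph{Smoothness of $\chi$.} Let $\delta b$ be in the kernel of the differential of $b\mapsto[A_b]$. By Lemma \ref{kernel}, $\delta A_b=dv+[A_b,v]$ with $v(p_j)=0$. By Lemma \ref{local}(3), $\delta\Lambda_j=0$, $\delta Y_j=0$, and $v$ vanishes on $W_j$. The variation of the holonomies is therefore produced by the values of $v$ at the vertices of $\Pi$. These lie in $\alg k$, so $\delta b$ is tangent to the diagonal dressing orbit. Thus $\chi^{-1}$ is a bijective immersion, hence a diffeomorphism.

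\emph{The form.} Since $\tau$ reverses orientation, $\omega^\sigma$ is the integral of $\frac1\pi\im\la\delta_1A_b\wedge\delta_2A_b\ra$ over the fundamental domain. On $\Pi$ the integrand vanishes, because the Lie algebra of $K^*$ is isotropic. On $W_j$, formula \eqref{model} gives
\[
\delta A_b=\delta\Lambda\,d\lambda+\sum_iZ_i\,d\beta_i ,
\]
where $Z_i$ takes values in $\alg u_{d_i}$. The integrand vanishes here too, since $\alg h\perp\alg u_{d_i}$ and $d\beta_i\wedge d\beta_{i'}=0$.

On a rectangle put $v_i=\delta_i\psi\,\psi^{-1}$. Then $\delta_iA_b=\Ad_\psi^{-1}dv_i$, so the rectangle contributes
\begin{equation}\label{side}
\frac1{2\pi}\im\oint\big(\la v_1,dv_2\ra-\la v_2,dv_1\ra\big).
\end{equation}
Write the corresponding relation \eqref{double} or \eqref{pole} as $l=f_1\cdots f_r$. The boundary consists of arcs with holonomies $f_1,\dots,f_r$ and $f_{r+1}=l^{-1}$. Normalize $\psi$ to be $1$ at the start of the first arc. On the $i$-th arc $\psi=f_1\cdots f_{i-1}\psi_i$, where $\psi_i$ is a path from $1$ to $f_i$.

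This arc contributes $(f_1\cdots f_{i-1}|f_i)$ plus the integral \eqref{side} formed with $\psi_i$ in place of $\psi$. The latter vanishes when $\psi_i$ stays in $K$, $K^*$, $\theta K^*$ or $\exp\alg u_d$, by isotropy. For the remaining path $e^{-\pi it\Lambda}$ it equals $\varpi$. Finally $(l|l^{-1})=0$. So each rectangle contributes the two-form of its own factor, and $\omega^\sigma$ pulls back to $\Omega$ on $\mm^{-1}(1)$.
\end{proof}

\subsection{Curves without real points}\label{free}

The definitions of $\cN$, $\cN^\sigma$ and of their quotients make sense when $\tau$ has no fixed points. The conclusion, however, fails.

\begin{lemma}\label{sharp}
Let $K=SU(3)$ and let $\tau$ have no fixed points. Then, for any $g$ and $D$, there is no $K_D$-equivariant bijection between $\cN$ and $\cN^\sigma$. For $g=0$ there are a divisor and an orbit for which $\cM_0(\cO)$ is empty and $\cM^\sigma(\cO)$ is not.
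\end{lemma}

\begin{proof}
Put $c=\operatorname{diag}(1,-1,-1)$. Every $SU(3)$-bundle on the closed surface $\Sigma/\tau$ is trivial. So there is a smooth map $f:\Sigma\to K$ with $f\circ\tau=cf$. The connection $f^{-1}df$ lies in $\cA$. It is fixed by the gauge transformations $f^{-1}xf$, where $x\in G$ and $c\,\theta(x)\,c=x$. These form a copy of $SU(1,2)$, whose image in $K_D$ is unbounded. But all stabilizers of points of $\cN$ are compact.

For $g=0$ take $\tau(z)=-1/\bar z$ and $D=(0)+(\infty)$. Let $Z=i(E_{12}+E_{21})$, where $E_{ab}$ are the matrix units. Then $\sigma(Z\,dz/z)=-Z\,dz/z$ and $cZc=-Z$. Hence $A=(Z\,dz/z)^f$ lies in $\cA$. Let $\cO$ be the orbit of $P(A)$. A point of $\cM_0(\cO)$ would give a matrix $Z'$ conjugate to $Z$ with $Z'+\theta Z'=0$. Such a matrix is Hermitian, whereas $Z$ has the eigenvalue $i$.
\end{proof}

\subsection{The main theorem}

We can now collect the results.

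\begin{theorem}\label{main}
Let $K$ be a compact connected Lie group and $(\Sigma,\tau)$ a real curve of genus $g$ with at least one real point. Let $D$ be a nonzero $\tau$-invariant effective divisor and $\cO$ any coadjoint orbit of $K_D$. Then the following stratified symplectic spaces are isomorphic:
\begin{enumerate}
\item the multiplicity space $\cM_0(\cO)=(T^*K^g\times\cO)/\!/K$;
\item the hyperbolic moduli space $\cM^\sigma(\cO)$;
\item if all points of $D$ are real, the Poisson-Lie multiplicity space $\cM_\PL(\cO)$, for every choice of $u$.
\end{enumerate}
The isomorphisms are induced by $\xi$ and $\chi$. The assumption that there is a real point cannot be omitted.
\end{theorem}

\begin{proof}
Reducing the isomorphism of Theorem \ref{thxi} at $\cO$ identifies (1) with (2). By Theorem \ref{thchi}, $\chi\circ\xi:\cN(Q)\to\cN_\PL(Q)$ is an isomorphism of Hamiltonian $H$-manifolds. Reducing it at $\Lambda^0$ and using Lemma \ref{stages} identifies (1) with (3). The last assertion is Lemma \ref{sharp}.
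\end{proof}

In particular, up to isomorphism $\cM^\sigma(\cO)$ depends only on $g$ and on the Hamiltonian $K$-space $\cO$. It does not depend on the complex structure or on the topological type of $\tau$. Connections without poles are covered by taking $\cO=\{0\}$. We make no claim about a Poisson-Lie model when some poles are not real.

\begin{remark}
For $g=0$ and simple real poles, $\xi$ sends a collection of residues to the Fuchsian connection $\sum_jP_{p_j,1}\,dz/(z-p_j)$. In \cite{AM} the moduli space is defined on a surface with holes. There the holonomy around a hole is $ww^\dagger$, where $w$ is the holonomy along its upper half. This is conjugate to $e^{-2\pi i\Lambda^0}$ exactly when $w\in Ke^{-\pi i\Lambda^0}K$, so the two definitions lead to the same holonomy data. The main theorem of \cite{AM} is thus the case of three simple real poles on the sphere, with regular orbits and a smooth quotient.

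For $g=0$, $D=p_0+2p_1$ and $Q_1$ regular, divide $\chi\circ\xi:\cN(Q)\to\cN_\PL(Q)$ by $H_0=K$. The result is a diffeomorphism from $\alg k^*$ onto the space of pairs $(\Lambda,Y_1)$. Up to conventions, it is the map of \cite{B1,B3}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} A.Yu. Alekseev: On Poisson actions of compact Lie groups on symplectic manifolds. J. Diff. Geom. \textbf{45} (1997) 241

\bibitem{AM} A.Yu. Alekseev, A.Z. Malkin: The hyperbolic moduli space of flat connections and the isomorphism of symplectic multiplicity spaces. arXiv preprint, March 1996

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward: Linearization of Poisson actions and singular values of matrix products. Ann. Inst. Fourier \textbf{51} (2001) 1691

\bibitem{B1} P.P. Boalch: Stokes matrices, Poisson Lie groups and Frobenius manifolds. Invent. Math. \textbf{146} (2001) 479

\bibitem{B2} P.P. Boalch: Symplectic manifolds and isomonodromic deformations. Adv. Math. \textbf{163} (2001) 137

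\bibitem{B3} P.P. Boalch: $G$-bundles, isomonodromy and quantum Weyl groups. Int. Math. Res. Not. (2002) 1129

\bibitem{B4} P.P. Boalch: Geometry and braiding of Stokes data; fission and wild character varieties. Ann. of Math. \textbf{179} (2014) 301

\bibitem{D} S.K. Donaldson: Boundary value problems for Yang-Mills fields. J. Geom. Phys. \textbf{8} (1992) 89

\bibitem{H} N.J. Hitchin: Twistor spaces, Einstein metrics and isomonodromic deformations. J. Diff. Geom. \textbf{42} (1995) 30

\bibitem{J} L.C. Jeffrey: Extended moduli spaces of flat connections on Riemann surfaces. Math. Ann. \textbf{298} (1994) 667

\bibitem{LS} S. Levendorskii, Y. Soibelman: Algebras of functions on compact quantum groups, Schubert cells and quantum tori. Commun. Math. Phys. \textbf{139} (1991) 141

\bibitem{LR} M. Loday-Richaud: Stokes phenomenon, multisummability and differential Galois groups. Ann. Inst. Fourier \textbf{44} (1994) 849

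\bibitem{Lu} J.-H. Lu: Momentum mappings and reduction of Poisson actions. In: Symplectic geometry, groupoids, and integrable systems. MSRI Publ. \textbf{20}, Springer 1991

\bibitem{MR} J. Martinet, J.-P. Ramis: Elementary acceleration and multisummability I. Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{54} (1991) 331

\bibitem{NS} M.S. Narasimhan, C.S. Seshadri: Stable and unitary vector bundles on a compact Riemann surface. Ann. of Math. \textbf{82} (1965) 540

\bibitem{S} P. \v Severa: Moduli spaces of flat connections and Morita equivalence of quantum tori. arXiv:1106.1366

\bibitem{SL} R. Sjamaar, E. Lerman: Stratified symplectic spaces and reduction. Ann. of Math. \textbf{134} (1991) 375

\bibitem{Z} X. Zhou: The Riemann-Hilbert problem and inverse scattering. SIAM J. Math. Anal. \textbf{20} (1989) 966

\end{thebibliography}
\end{document}
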